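\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Decomposition of Baire-1 functions]{A short proof of the Leung--Tang
decomposition theorem for Baire-1 functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a real-valued function on a compact metric space. Leung and Tang
proved that the oscillation index of $f$ is at most
$\omega^{\xi_1}\cdot\omega^{\xi_2}$ exactly when $f$ is the pointwise limit of
a sequence whose terms have oscillation index at most $\omega^{\xi_1}$ and
whose convergence index is at most $\omega^{\xi_2}$. We give a short proof in
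which each term of the sequence is written down directly as a weighted average
of values of $f$. It needs no extension theorem, no successive approximation
and no additivity property of either index. The proof is valid on every metric
space, with any nonzero countable ordinal in place of $\omega^{\xi_2}$. An
example shows that $\omega^{\xi_1}$ cannot be replaced in the same way.
\end{abstract}
\maketitle

\section{Preliminaries}

Let $(X,d)$ be a nonempty metric space. The \emph{Baire-1} functions on $X$ are
the pointwise limits of sequences of continuous real-valued functions. Their
complexity can be measured by ordinal indices (see \cite{H-O-R} and \cite{K-L}
for compact spaces, and \cite{E-K-V} for Polish spaces). This note concerns the
oscillation index $\beta$ of a function and the convergence index $\gamma$ of a
sequence.

Both are defined by removing points. Let $H\subseteq X$ and $\varepsilon>0$.
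For a function $f:X\to\mathbb{R}$, the set $H^1(f,\varepsilon)$ is obtained by
removing from $H$ each point that has a neighborhood $U$ with
\[
|f(y)-f(z)|<\varepsilon\quad\text{for all }y,z\in U\cap H.
\]
For a sequence $(f_n)$ of such functions, $H^1((f_n),\varepsilon)$ is obtained
by removing from $H$ each point that has a neighborhood $U$ with, for some
$m\in\mathbb{N}$,
\[
|f_n(y)-f_{n'}(y)|<\varepsilon\quad\text{for all }y\in U\cap H
\text{ and }n,n'\geq m.
\]
Let $u$ stand for either $f$ or $(f_n)$. The set $H^1(u,\varepsilon)$ is closed
in $H$ and increases with $H$. Put $H^0(u,\varepsilon)=H$ and
$H^{\alpha+1}(u,\varepsilon)=(H^\alpha(u,\varepsilon))^1(u,\varepsilon)$, and
take intersections at limit ordinals. The index of $u$ is the least countable
ordinal $\lambda$ such that $X^\lambda(u,\varepsilon)=\emptyset$ for every
$\varepsilon>0$, or $\omega_1$ if there is none. It is called the
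\textbf{oscillation index} $\beta(f)$ when $u=f$, and the \textbf{convergence
index} $\gamma((f_n))$ when $u=(f_n)$. Thus $\beta(f)=1$ means that $f$ is
continuous. For $\xi<\omega_1$, the small Baire class $\mathfrak{B}_1^\xi(X)$
consists of the Baire-1 functions with $\beta(f)\leq\omega^\xi$, and
$\mathcal{B}_1^\xi(X)$ consists of its bounded members.

Extending results of Kechris and Louveau \cite{K-L} and of Kiriakouli \cite{K},
Leung and Tang proved the following.

\begin{theorem}[{\cite[Theorem 1.2]{L-T}}]\label{main}
Let $K$ be a compact metric space, $f:K\to\mathbb{R}$, and
$\xi_1,\xi_2<\omega_1$. The following are equivalent.
\begin{enumerate}
\item $f\in\mathfrak{B}_1^{\xi_1+\xi_2}(K)$.
\item $f$ is the pointwise limit of a sequence $(f_n)$ in
$\mathfrak{B}_1^{\xi_1}(K)$ with $\gamma((f_n))\leq\omega^{\xi_2}$.
\end{enumerate}
For bounded $f$, the equivalence also holds with $\mathcal{B}$ in place of
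$\mathfrak{B}$.
\end{theorem}

The difficult implication is (1)$\Rightarrow$(2). In \cite{L-T}, an
index-preserving extension theorem (Theorem 3.6 there) is used to decompose a
function uniformly close to $f$. The error is then decomposed in turn, and the
resulting series is summed. The summation requires the bounds
$\gamma\leq\omega^\xi$ and $\beta\leq\omega^\xi$ to be stable under addition.
The first fact is \cite[Lemma 2.5]{K-L}. The second is deduced from
\cite[Theorem 5.5]{L-T}, which rests on a convex block argument from
\cite{K-L}. Leung, Ng and Tang \cite[Theorem 2.5]{L-N-T} later treated the case
$\xi_1=0$ on Polish spaces. They too begin with a function close to $f$, and
they finish with a theorem on uniform limits \cite[Proposition 3.34]{E-K-V}. We
know of no proof of the whole of Theorem \ref{main} other than the original
one.

Here $f$ itself is decomposed, in one step (Theorem \ref{dec}). We record the
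sets $X^\alpha(f,1/k)$ in an ordinal-valued function $\rho_k$ and divide
$\rho_k$ by $\omega^{\xi_1}$. The quotients bound the convergence index. The
natural sum of the first $n$ remainders, suitably cut off, bounds the
oscillation index of $f_n$. In this way a single function $f_n$ serves the
accuracies $1,1/2,\dots,1/n$ together, and no error is left to correct.

This simultaneous treatment is the new point; several other ingredients are
borrowed. Cutting the derived sets into blocks, and using a partition of unity
on each layer, are ideas from \cite[Lemma 3.1, Theorems 3.2 and 4.1]{L-T}. Our
sets $H_{k,n}$ are modeled on the sets $Y_n$ of
\cite[Proposition 2.3]{L-N-T}. Lemma \ref{height} isolates an induction found
in both papers. The oscillation index has also been studied through auxiliary
functions of another kind, namely gauges, in \cite{L-T-Z}. Natural sums are a
familiar tool for estimating ranks of Cantor--Bendixson type.

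Theorem \ref{main} is proved in \S2 and \S3. In \S4, which is not needed for
that proof, we answer \cite[Problem 4.7]{L-T} in the negative.

We write $B(x,r)$ for an open ball. Apart from ordinal division with remainder,
only two standard facts are used. First, for every open cover $(U_i)$ of a
metric space there is a locally finite continuous partition of unity
$(\varphi_i)$ with $\varphi_i=0$ off $U_i$
\cite[Theorems IX.5.3 and VIII.4.2]{D}. Second, Hessenberg's \emph{natural sum}
$\alpha_1\oplus\dots\oplus\alpha_n$, formed by adding the coefficients of like
powers of $\omega$ in the Cantor normal forms, is strictly increasing in each
argument, and is less than $\omega^\xi$ whenever every $\alpha_i$ is.

\section{Oscillation of pointwise limits}

The easy half of Theorem \ref{main} comes from the next estimate, which is
\cite[Theorem 2.3]{L-T} for compact spaces. We use the same $3\varepsilon$
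argument, but locally, as is done for continuous $f_n$ in
\cite[Theorem 3.24]{E-K-V}.

\begin{proposition}\label{upper}
Let $\beta_0,\gamma_0<\omega_1$. If $f_n\to f$ pointwise on $X$,
$\beta(f_n)\leq\beta_0$ for all $n$, and $\gamma((f_n))\leq\gamma_0$, then
$\beta(f)\leq\beta_0\cdot\gamma_0$.
\end{proposition}

\begin{proof}
Let $\varepsilon>0$ and $H\subseteq X$. If
$x\in H\setminus H^1((f_n),\varepsilon)$, there are an open set $U\ni x$ and
$m\in\mathbb{N}$ with $|f-f_m|\leq\varepsilon$ on $U\cap H$. For
$y,z\in U\cap H$, the inequality $|f(y)-f(z)|\geq3\varepsilon$ then forces
$|f_m(y)-f_m(z)|\geq\varepsilon$. As $U$ is open, induction on $\alpha$ gives
$U\cap H^\alpha(f,3\varepsilon)\subseteq X^\alpha(f_m,\varepsilon)$. The last
set is empty for $\alpha=\beta_0$, so $x\notin H^{\beta_0}(f,3\varepsilon)$.
Hence
\begin{equation}\label{step}
H^{\beta_0}(f,3\varepsilon)\subseteq H^1((f_n),\varepsilon).
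\end{equation}
It follows by induction that
$X^{\beta_0\cdot\alpha}(f,3\varepsilon)\subseteq X^\alpha((f_n),\varepsilon)$
for all $\alpha$: to pass from $\alpha$ to $\alpha+1$, apply \eqref{step} to
$H=X^{\beta_0\cdot\alpha}(f,3\varepsilon)$, and at limits take intersections.
Now put $\alpha=\gamma_0$.
\end{proof}

\section{Direct decomposition of Baire-1 functions}

To prove the other half, we first describe both indices without iteration. Call
an ordinal-valued function $\rho$ on $X$ a \emph{height} if each $x\in X$ has a
neighborhood on which $\rho\leq\rho(x)$. The \emph{levels} of $\rho$ are the
sets $\{\rho=\alpha\}$.

\begin{lemma}\label{height}
Let $u$ be a function or a sequence of functions on $X$, let $\varepsilon>0$,
and let $\lambda<\omega_1$. Then $X^\lambda(u,\varepsilon)=\emptyset$ if and
only if there is a height $\rho:X\to[0,\lambda)$ such that
$L^1(u,\varepsilon)=\emptyset$ for every level $L$ of $\rho$.
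\end{lemma}

\begin{proof}
We suppress $(u,\varepsilon)$. If $X^\lambda=\emptyset$, the sets
$L_\alpha=X^\alpha\setminus X^{\alpha+1}$, $\alpha<\lambda$, partition $X$. Put
$\rho=\alpha$ on $L_\alpha$. Then $\rho\leq\alpha$ on the open set
$X\setminus X^{\alpha+1}\supseteq L_\alpha$, and
$(L_\alpha)^1\subseteq L_\alpha\cap X^{\alpha+1}=\emptyset$.

Conversely, given $\rho$, it suffices to show by induction that
$\rho\geq\alpha$ on $X^\alpha$. Zero and limit stages are immediate. Suppose
that $\rho\geq\alpha$ on $X^\alpha$, but $\rho(x)=\alpha$ for some
$x\in X^{\alpha+1}$. Choose a neighborhood $U$ of $x$ on which
$\rho\leq\alpha$. Then $U\cap X^\alpha$ lies in the level $L=\{\rho=\alpha\}$,
so $x\in L^1$, a contradiction.
\end{proof}

\begin{theorem}\label{dec}
Let $\xi<\omega_1$ and $1\leq\gamma_0<\omega_1$, and let $f:X\to\mathbb{R}$
satisfy $\beta(f)\leq\omega^\xi\cdot\gamma_0$. Then there are functions $f_n$
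on $X$, with values in the convex hull of $f(X)$, such that $f_n\to f$
pointwise, $\beta(f_n)\leq\omega^\xi$ for all $n$, and
$\gamma((f_n))\leq\gamma_0$.
\end{theorem}

\begin{proof}
For each $k\in\mathbb{N}$, Lemma \ref{height} provides a height
$\rho_k<\omega^\xi\cdot\gamma_0$ such that, for every $x$ and all $y$
sufficiently near $x$,
\begin{equation}\label{rho}
\rho_k(y)\leq\rho_k(x),\quad\text{and equality implies }|f(y)-f(x)|<1/k.
\end{equation}
Divide with remainder:
\[
\rho_k=\omega^\xi\cdot\sigma_k+\tau_k,\qquad
\sigma_k<\gamma_0,\quad\tau_k<\omega^\xi.
\]
The quotient $\sigma_k$ is a height, being a nondecreasing function of
$\rho_k$. For $n\geq k$, let
\[
H_{k,n}=\{x\in X:\sigma_k\leq\sigma_k(x)\text{ on }B(x,1/n)\}.
\]
This set is closed: if $d(x,z)<1/n$ and $\sigma_k(x)<\sigma_k(z)$, both
inequalities persist when $x$ is replaced by a nearby point. Put
$\tau_{k,n}=\tau_k$ on $H_{k,n}$ and $\tau_{k,n}=0$ elsewhere. Then, for every
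$x$ and all $y$ sufficiently near $x$,
\begin{equation}\label{tau}
\begin{gathered}
\tau_{k,n}(y)\leq\tau_{k,n}(x),\\
\text{and if }y\in H_{k,n},\text{ equality implies }|f(y)-f(x)|<1/k.
\end{gathered}
\end{equation}
Indeed, this is trivial for $y\notin H_{k,n}$. If $y\in H_{k,n}$ is near enough
to $x$, then $x$ lies in the closed set $H_{k,n}$ and $d(x,y)<1/n$. The
definition of $H_{k,n}$, used at both points, gives $\sigma_k(y)=\sigma_k(x)$,
and \eqref{tau} reduces to \eqref{rho}.

\medskip\noindent\emph{Construction of $f_n$.} Fix $n$ and let
\[
\theta=\tau_{1,n}\oplus\dots\oplus\tau_{n,n}<\omega^\xi.
\]
For each $x$, choose an open set $U_x\ni x$ such that \eqref{tau} holds for all
$y\in U_x$ and $k\leq n$. Then $\theta\leq\theta(x)$ on $U_x$, so $\theta$ is a
height. On each level $L$ of $\theta$, take a locally finite partition of unity
$(\varphi_x)_{x\in L}$ for the cover $(U_x\cap L)_{x\in L}$, and define
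\[
f_n(y)=\sum_{x\in L}\varphi_x(y)f(x),\qquad y\in L.
\]
The restriction of $f_n$ to each level of $\theta$ is continuous, so
$\beta(f_n)\leq\omega^\xi$ by Lemma \ref{height}.

Let $k\leq n$ and $y\in L\cap H_{k,n}$. If $x\in L$ and $\varphi_x(y)\neq0$,
then $y\in U_x$ and $\theta(y)=\theta(x)$. Since the natural sum is strictly
increasing, none of the $n$ inequalities in \eqref{tau} is strict, and so
$|f(y)-f(x)|<1/k$. Averaging over $x$, we obtain
\begin{equation}\label{approx}
|f_n-f|<1/k\quad\text{on }H_{k,n},\text{ whenever }k\leq n.
\end{equation}

\medskip\noindent\emph{Convergence.} Let $k\in\mathbb{N}$, let $S$ be a level
of $\sigma_k$, and let $x\in S$. Choose $m\geq k$ such that
$\sigma_k\leq\sigma_k(x)$ on $B(x,2/m)$. For all $n\geq m$ we have
$S\cap B(x,1/m)\subseteq H_{k,n}$, and hence $|f_n-f|<1/k$ on $S\cap B(x,1/m)$
by \eqref{approx}. As $x$ and $k$ are arbitrary, $f_n\to f$ pointwise. The same
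estimate shows that $S^1((f_n),2/k)=\emptyset$. Lemma \ref{height}, applied to
$\sigma_k$, now gives $X^{\gamma_0}((f_n),2/k)=\emptyset$ for every $k$. Thus
$\gamma((f_n))\leq\gamma_0$.
\end{proof}

\begin{corollary}\label{cont}
If $\beta(f)<\omega_1$, then $f$ is Baire-1, and $\beta(f)$ is the least
convergence index of a sequence of continuous functions with pointwise limit
$f$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{dec} with $\xi=0$ and $\gamma_0=\beta(f)$, and Proposition
\ref{upper} with $\beta_0=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Corollary \ref{cont}, membership in $\mathfrak{B}_1^\xi(K)$ is equivalent to
the inequality $\beta\leq\omega^\xi$. Since
$\omega^{\xi_1+\xi_2}=\omega^{\xi_1}\cdot\omega^{\xi_2}$, Theorem \ref{dec}
gives (1)$\Rightarrow$(2) and Proposition \ref{upper} gives
(2)$\Rightarrow$(1). The functions in Theorem \ref{dec} satisfy
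$\sup|f_n|\leq\sup|f|$, which settles the bounded case.
\end{proof}

\begin{remark}
In the bounded case one may drop the assumption that $f$ is bounded and require
$(f_n)$ to be uniformly bounded instead; the proof is unchanged. One of the two
conditions has to be understood. For example, the continuous functions
$f_n(t)=t/(t^2+1/n)$ on $[0,1]$ have $\gamma((f_n))=2$ and an unbounded limit.
\end{remark}

\begin{remark}
For compact $X$, the description of $\beta(f)$ in Corollary \ref{cont} is due
to Kechris and Louveau \cite{K-L} when $f$ is bounded, and to Leung and Tang
\cite[Theorem 5.5]{L-T} in general. On a Polish space every Baire-1 function
has countable oscillation index \cite[Proposition 3.19]{E-K-V}, so the
corollary applies to all of them. This equality of the ranks $\beta$ and
$\gamma$ on Polish spaces is part of \cite[Question 8.1]{E-K-V}, and is
recorded as open in \cite[Remark after Theorem 2.5]{L-N-T}.
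\end{remark}

\section{Failure of decomposition for arbitrary factors}

Leung and Tang asked in \cite[Problem 4.7]{L-T} whether the converse of
Proposition \ref{upper} holds for all countable $\beta_0$ and $\gamma_0$. By
Theorem \ref{dec} it holds whenever $\beta_0$ is a power of $\omega$. That
hypothesis served only to keep the natural sum $\theta$ below $\beta_0$, but it
cannot simply be omitted.

\begin{proposition}
There is a function $f$ on the ordinal interval $K=[1,\omega^5]$, with
$\beta(f)\leq4$, that is not the pointwise limit of any sequence $(f_n)$
satisfying $\sup_n\beta(f_n)\leq2$ and $\gamma((f_n))\leq2$.
\end{proposition}

\begin{proof}
The space $K$ is compact and metrizable. Let $K^{(j)}$ be its $j$th
Cantor--Bendixson derivative. The set $R_j=K^{(j)}\setminus K^{(j+1)}$ is dense
in $K^{(j)}$, and $R_5=\{\omega^5\}$. Enumerate the clopen intervals
$(\omega^3\cdot\eta,\,\omega^3\cdot(\eta+1)]$, $\eta<\omega^2$, as
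$I_1,I_2,\dots$. They partition $K\setminus K^{(4)}$. Define
\[
f=1\text{ on }R_0\cup R_4,\qquad f=1/i\text{ on }R_2\cap I_i,\qquad
f=0\text{ on }R_1\cup R_3\cup R_5.
\]
Given $\varepsilon>0$, let $J$ be the union of the finitely many $I_i$ with
$1/i\geq\varepsilon$. Isolated points are removed at every stage, and $f$ takes
only the values $0$ and $1/i$ on $I_i\cap K^{(1)}$. Hence
$K^1(f,\varepsilon)\subseteq K^{(1)}$,
\[
K^2(f,\varepsilon)\subseteq K^{(4)}\cup(J\cap K^{(2)}),\qquad
K^3(f,\varepsilon)\subseteq K^{(5)}\cup(J\cap K^{(3)}).
\]
The last set is finite, so $\beta(f)\leq4$.

Say that a function $g$ \emph{separates} sets $A$ and $B$ if $g(A)$ and $g(B)$
are at positive distance. We shall use the following observation three times.

\medskip\noindent\textbf{Claim.} If $g$ separates $A$ from $B$ and $C$ from
$\{x\}$, where $C\subseteq\overline{A}\cap\overline{B}$ and $x\in\overline{C}$,
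then $\beta(g)\geq3$.

\medskip\noindent Indeed, for small $c>0$ we have
$\overline{C}\subseteq\overline{A}\cap\overline{B}\subseteq K^1(g,c)$, and
therefore $x\in K^2(g,c)$.

Suppose now that $f_n\to f$ pointwise, $\sup_n\beta(f_n)\leq2$ and
$\gamma((f_n))\leq2$. Call a set \emph{$\varepsilon$-good} if
$|f_n-f|\leq\varepsilon$ on it for all large $n$, and put
$F_\varepsilon=K^1((f_n),\varepsilon)$. Each point outside $F_\varepsilon$ has
an $\varepsilon$-good open neighborhood. The set $F_\varepsilon$ is itself
$\varepsilon$-good, because it is compact and
$(F_\varepsilon)^1((f_n),\varepsilon)=\emptyset$.

Fix $i$ and let $\delta=1/(3i)$. No point $x\in R_2\cap I_i$ has a
$\delta$-good open neighborhood $U\subseteq I_i$. Otherwise the Claim would
apply to $f_n$, for large $n$, with $A=U\cap R_0$ and $B=C=U\cap R_1$. Thus the
closed set $F_\delta$ contains $K^{(2)}\cap I_i$, which is therefore
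$\delta$-good.

It follows that the point $x\in R_3\cap I_i$ has no $\frac13$-good open
neighborhood $U\subseteq I_i$. Otherwise the Claim would apply to $f_n$, for
large $n$, with $A=U\cap R_0$, $B=U\cap R_1$ and $C=U\cap R_2$. As $i$ is
arbitrary, $F_{1/3}$ contains $\overline{R_3}=K^{(3)}$, so $K^{(3)}$ is
$\frac13$-good. But now the Claim applies to $f_n$, for large $n$, with
$A=R_3$, $B=C=R_4$ and $x=\omega^5$. This contradicts $\beta(f_n)\leq2$.
\end{proof}

\end{document}
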